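\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[Rigidity and chaos in periodic potentials]{Rigidity and chaos for logarithmic Schr\"odinger equations with partial confinement and an arbitrary periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the logarithmic Schr\"odinger equation with a harmonic trap in all directions but one and a continuous periodic potential $V$ in the remaining direction. We prove that, unless $V$ is constant, all positive finite-energy solutions are isolated, there are finitely many ground states up to lattice translations, and copies of any ground state can be glued along any sufficiently sparse set of lattice sites. The same holds for $-u''+Vu=Ku^p$ for every $p>1$, unless a Liouville transformation makes the equation autonomous. For these equations, this determines exactly when the nondegeneracy hypothesis of Coti Zelati and Rabinowitz holds. No smallness, analyticity or genericity is assumed. The proof shows that the stable and unstable manifolds are graphs of Pick functions. If the manifolds coincide, these functions glue to an entire Pick function, which forces the coefficients to be constant.
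\end{abstract}

\maketitle

\section{Introduction}

A harmonic trap localizes a wave in the directions in which it acts, and a focusing nonlinearity can localize it in the others. If those other directions are homogeneous, the resulting profile can be moved freely. An optical lattice breaks this symmetry and is expected to pin the profile at isolated positions. We show that, when there is one unconfined direction, every nonconstant lattice does so.

Let $0\le d<N$, let $W(y)=\sum_{i=1}^d\lambda_iy_i^2$ with $\lambda_i>0$, and let $V$ be continuous and $\Z^{N-d}$-periodic. We consider the stationary equation of logarithmic wave mechanics \cite{BM},
\begin{equation}\label{pde}
-\Delta u+\bigl(W(y)+V(z)\bigr)u=u\log u^2,\qquad (y,z)\in\R^d\times\R^{N-d},
\end{equation}
in the space $X=\{u\in H^1(\R^N):\int Wu^2<\infty\}$, with the energy
\[
\cI(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+(W+V+1)u^2-u^2\log u^2\bigr).
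\]
A \emph{positive bound state} is a positive weak solution in $X$ with finite energy. A \emph{ground state} is a nonzero solution of least energy, and $c$ denotes this energy. The case $N=3$, $d=2$ is the geometry of a cigar-shaped condensate in an axial lattice \cite{Sal}.

Squassina and Szulkin \cite{SS} obtained ground states for $d=0$. Li, Mederski and Zeng \cite{LMZ} proved that, for $N\ge2$ and every $d$, ground states exist, have constant sign and minimize $\cI$ on the Nehari set. For constant $V$ they identified the positive ground states as a continuous family of translated Gaussians. Their results leave open what becomes of this family when $V$ is not constant.

This is an instance of an old question about periodic Schr\"odinger equations and Hamiltonian systems. The variational construction of multibump solutions, due to S\'er\'e \cite{Se1,Se2} and to Coti Zelati and Rabinowitz \cite{CR1,CR2}, replaces transversality of the stable and unstable manifolds by a hypothesis on the set of solutions. In \cite{CR1,CR2} it reads:
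\begin{itemize}
\item[$(*)$] for some $\alpha>0$, there are only finitely many solutions of energy at most $c+\alpha$, up to lattice translations.
\end{itemize}
This fails for autonomous equations, and it is hard to verify for any given nonautonomous one. It has been weakened, in particular for Duffing-type equations \cite{MNT}. Multibump dynamics is known for small perturbations of autonomous equations, by the Poincar\'e--Melnikov method \cite{AB}, and for generic coefficients \cite{ACM}. As far as we know, it has remained undecided whether $(*)$ holds for every nonconstant coefficient, even for $-u''+u=a(x)u^3$. One difficulty is that the splitting of the two manifolds can be exponentially small, for instance for rapidly oscillating coefficients.

To state our results, put
\[
\beta_i=\frac{1+\sqrt{1+4\lambda_i}}2,\qquad G(y)=\prod_{i=1}^d e^{\beta_i(1-y_i^2)/2},
\]
with $G=1$ if $d=0$. We call a set $P\subset\R$ \emph{$L$-sparse} if it is nonempty and its distinct points are at distance at least $L$.

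\begin{theorem}\label{thm:log}
Let $N\ge1$ and $d=N-1$. Assume that $V\in C(\R)$ is $1$-periodic and not constant.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every positive bound state of \eqref{pde} is isolated in $X$ among positive bound states. For each $E<2c$, only finitely many of them have energy at most $E$, up to integer translations in $z$.
\item Let $u_*$ be a positive ground state and let $\eps>0$. There is $L$ such that, for every $L$-sparse set $P\subset\Z$, finite or infinite, \eqref{pde} has a positive solution $u$ with
\[
\Bigl|u(y,z)-\sum_{n\in P}u_*(y,z-n)\Bigr|\le\eps\,G(y)\qquad\text{in }\R^N.
\]
If $P$ is finite, then $u$ is a bound state.
\end{enumerate}
\end{theorem}

The method also applies to power nonlinearities. Consider
\begin{equation}\label{power}
-u''+V(x)u=K(x)|u|^{p-1}u,\qquad u\in H^1(\R).
\end{equation}

\begin{theorem}\label{thm:power}
Let $p>1$. Let $V$ and $K>0$ be continuous and $1$-periodic, and assume that the spectrum of $-\partial_x^2+V$ lies in $(0,\infty)$. Let $g(x)$ be the value of the Green function of this operator at $(x,x)$.
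\begin{enumerate}[label={\rm(\alph*)}]
\item If $Kg^{(p+3)/2}$ is constant, then a Liouville transformation makes \eqref{power} autonomous, and the positive solutions form a curve of ground states.
\item Otherwise, conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:log} hold for \eqref{power}, with $X=H^1(\R)$ and $G=1$.
\end{enumerate}
In particular, {\rm(b)} applies whenever exactly one of $V$ and $K$ is constant.
\end{theorem}

A sign-changing solution has energy at least $2c$, since its positive and negative parts lie on the Nehari set. Thus, in the settings of both theorems, $(*)$ holds for every $\alpha<c$ unless it is excluded by a continuous symmetry. For several unconfined directions we obtain the following result, which covers rectangular optical lattices.

\begin{corollary}\label{cor:sep}
Let $0\le d<N$ and $V(z)=\sum_{j=1}^{N-d}V_j(z_j)$, with $V_j$ continuous and $1$-periodic. The positive ground states of \eqref{pde} are exactly the products $G(y)\prod_jw_j(z_j)$, where $w_j$ is a positive ground state of $-w''+V_jw=w\log w^2$. Their number modulo $\Z^{N-d}$ is finite if and only if no $V_j$ is constant.
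\end{corollary}

We briefly describe the proof. Every positive bound state of \eqref{pde} has the factor $G(y)$, so both theorems concern an ordinary differential equation. In the variables $q=u'/u$ and $v=\log u^2$, or $v=u^{p-1}$, the local stable manifold is a graph $q=M_+(x,v)$. The main observation is that $M_+(x,\cdot)$ extends to a Pick function, that is, a holomorphic self-map of the upper half-plane. It is a nonlinear version of the Weyl function. The unstable manifold gives a second function $M_-$.

If a ground state is not isolated, then $M_+$ and $M_-$ continue each other across a short real interval. We prove that they then do so across a whole half-line. In the variable $t=\sqrt{v_*-v}$, where $v_*$ is the endpoint of the half-line, they form an entire Pick function. Such a function is affine. Hence the homoclinic loop is a parabola in the $(v,q)$-plane, and this is possible only for constant coefficients.

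The statement and the use of Weyl functions are reminiscent of Borg's theorem \cite{Bo} that a Hill operator without spectral gaps has constant potential. Complex methods for the splitting of separatrices include those of Ushiki \cite{Us} and Ziglin \cite{Zi}. Ushiki's theorem concerns entire maps, whereas our period map is not entire. Our construction of $M_+$ resembles the subordination arguments of free probability \cite{Bi,BB}. The passage from an isolated ground state to multibump solutions follows the known principle that a topological crossing is enough; see \cite{Se2,BW,MNT}. We include a proof because $u\log u^2$ is not Lipschitz at zero.

Section~\ref{sec:setting} reduces the problem to one dimension. Section~\ref{sec:weyl} constructs the Weyl functions, and Section~\ref{sec:rigid} proves the rigidity theorem. The results above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} contains a dynamical consequence and describes what remains open.

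\section{Functional setting}\label{sec:setting}

We first remove the confined variables. A similar quantity is used for convex cylinders in \cite{Cl}.

\begin{lemma}\label{lem:factor}
For any $d<N$, the positive bound states of \eqref{pde} are exactly the functions $G(y)w(z)$, where $w$ is a positive bound state of $-\Delta w+Vw=w\log w^2$ in $\R^{N-d}$. The energy of $Gw$ is $\|G\|_2^2$ times that of $w$.
\end{lemma}

\begin{proof}
Let $u$ be a positive bound state. By local elliptic regularity, $u$ and then $\partial_{y_i}u$ belong to $W^{2,r}_{\rm loc}$ for all finite $r$. With $H=-\Delta+W+V-\log u^2$, we have
\[
Hu=0,\qquad H\partial_{y_i}u=2\partial_{y_i}u-2\lambda_iy_iu,\qquad H(y_iu)=-2\partial_{y_i}u.
\]
Since $\lambda_i=\beta_i(\beta_i-1)$, the function $\phi=\partial_{y_i}u+\beta_iy_iu\in L^2$ satisfies $H\phi=-2(\beta_i-1)\phi$. Equivalently, $h=\phi/u$ satisfies $\operatorname{div}(u^2\nabla h)=2(\beta_i-1)u^2h$. Testing with $\eta^2h$, where $\eta$ is a cutoff function, gives
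\[
2(\beta_i-1)\int\eta^2\phi^2\le\int|\nabla\eta|^2\phi^2.
\]
Letting $\eta\to1$ we obtain $\phi=0$. Thus $u=G(y)w(z)$. The other assertions follow from $-\Delta G+WG=G\log G^2$ and from the identity $\cI(u)=\frac12\|u\|_2^2$ for solutions.
\end{proof}

Next consider \eqref{power}. Let $\psi_\pm>0$ be solutions of $\psi''=V\psi$ which decay at $\pm\infty$, normalized by $\psi_+\psi_-'-\psi_+'\psi_-=2$. Then $\psi_+\psi_-=2g$ is periodic. Put
\begin{equation}\label{liouville}
\xi(x)=\tfrac12\log(\psi_-/\psi_+),\qquad u(x)=\sqrt{2g(x)}\;\tilde u(\xi(x)).
\end{equation}
We have $\xi'=1/(2g)$, so $\xi(x+1)=\xi(x)+T$ for some $T>0$. The substitution preserves the energy and turns \eqref{power} into
\[
-\tilde u''+\tilde u=a|\tilde u|^{p-1}\tilde u,\qquad a(\xi(x))=K(x)\,(2g(x))^{(p+3)/2}.
\]

We may therefore work with the equation
\begin{equation}\label{ode}
u''=F(x,u):=V(x)u-a(x)f(u),\qquad u\ge0,
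\end{equation}
where $V$ and $a$ are continuous and $T$-periodic, and one of the following holds:
\[
\text{(L)}\quad f(u)=u\log u^2,\ \ a\equiv1;\qquad\qquad
\text{(P)}\quad f(u)=u^p,\ \ V\equiv1,\ \ a>0.
\]
We call \eqref{ode} \emph{autonomous} if $V$ and $a$ are both constant. In both cases $f''>0$, $F(x,0)=0$, and $F$ is bounded above. Moreover $|F(x,u)|\le Cu(1+|\log u|)$ for bounded $u$. By Osgood's criterion, a nonnegative solution which vanishes at an interior point vanishes identically.

Fix $\eps_0\in(0,1)$ such that
\begin{equation}\label{mono}
\partial_uF(x,u)\ge\tfrac14\qquad\text{for }0<u\le\eps_0.
\end{equation}

\begin{lemma}\label{lem:tails}
\begin{enumerate}[label={\rm(\alph*)}]
\item For $x_0\in\R$ and $b\in[0,\eps_0]$, there is exactly one solution $\tau_b:[x_0,\infty)\to[0,\eps_0]$ of \eqref{ode} with $\tau_b(x_0)=b$. For $b>0$ it is positive, convex and decreasing, and we call it a \emph{right tail}. Moreover,
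\[
0\le\tau_b(x)-\tau_{b'}(x)\le(b-b')e^{-(x-x_0)/2}\qquad\text{for }0\le b'\le b.
\]
\emph{Left tails} are defined in the same way and have the analogous properties.
\item On an interval of length $\ell$, there is exactly one solution with values in $[0,\eps_0]$ and prescribed boundary values in $(0,\eps_0]$. It is positive and depends continuously, in $C^1$, on the boundary values. At each endpoint, its slope differs by at most $\eps_0/(2\sinh(\ell/2))$ from the slope of the tail which starts there with the same value and points into the interval.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $0$ and $\eps_0$ are a subsolution and a supersolution, which gives existence. By \eqref{mono}, the difference $D$ of two solutions with values in $[0,\eps_0]$ satisfies $D''\ge D/4$ wherever $D>0$. The remaining assertions follow by comparison with $e^{-(x-x_0)/2}$ and $\sinh((x-x_0)/2)$.
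\end{proof}

Let $\cS$ be the set of positive solutions of \eqref{ode} on $\R$ which tend to zero at $\pm\infty$, with the uniform norm. By Lemma~\ref{lem:tails}, these are exactly the positive solutions in $H^1(\R)$, and they have finite energy. Put
\[
I(u)=\int_\R\Bigl(\frac12u'^2+\int_0^uF(x,s)\,ds\Bigr)dx,\qquad
J(u)=\frac d{dt}I(tu)\Big|_{t=1}.
\]
Let $B(u)=\frac12\int u^2$ in case (L), and $B(u)=(\frac12-\frac1{p+1})\int au^{p+1}$ in case (P). Then $I=B+\frac12J$, so $I=B$ on $\cS$.

We use the following known fact. The infimum of $I$ over nonzero nonnegative functions of finite energy with $J=0$ is positive, and it is attained in $\cS$. For (P) see \cite{SW}. For (L) see \cite{SS}, or combine \cite[Theorem~1.1 and its proof]{LMZ} with Lemma~\ref{lem:factor}. In Sections~\ref{sec:setting}--\ref{sec:proofs} we denote this infimum by $c$, and a ground state of \eqref{ode} means an element of $\cS$ with $I=c$.

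The function $t\mapsto I(tu)$ is an explicit smooth function of $t$, $B(u)$ and $J(u)$. When $J(u)=0$, it has a nondegenerate global maximum at $t=1$. Hence $c\le\max_tI(tu)=I(u)+O(J(u)^2)$, that is,
\begin{equation}\label{nehari}
I(u)\ge c-CJ(u)^2,
\end{equation}
whenever $J(u)$ is small and $B(u)$ stays in a compact subset of $(0,\infty)$.

\begin{lemma}\label{lem:compact}
Let $u_n\in\cS$ and $I(u_n)\le E$. Then $\max u_n>\eps_0$, and a subsequence converges in $C^1_{\rm loc}$ to some $u\in\cS\cup\{0\}$ with $I(u)\le E$. Along this subsequence:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $k_n\in T\Z$, $|k_n|\to\infty$ and $u_n(\cdot+k_n)\to\tilde u$ locally, then $I(u)+I(\tilde u)\le E$;
\item if $u\ne0$ and $E<2c$, then $u_n\to u$ uniformly on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a maximum point $F\le0$, so $m_n=\max u_n>\eps_0$. If $m_n$ is large, then $|u_n''|\le Cf(m_n)$. Thus $u_n\ge m_n/2$ on an interval of length comparable to $(m_n/f(m_n))^{1/2}$. Since $B(u_n)\le E$, the numbers $m_n$ are bounded. Hence $(u_n)$ is bounded in $C^2$. A local limit is a nonnegative Lipschitz solution with $B\le E$, so it belongs to $\cS\cup\{0\}$.

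Part (a) follows from Fatou's lemma, because $B$ has a nonnegative periodic density. If the convergence in (b) were not uniform, there would be a nonzero $\tilde u$ as in (a). This would give $2c\le E$.
\end{proof}

\section{Nonlinear Weyl functions}\label{sec:weyl}

For a positive solution of \eqref{ode}, put $q=u'/u$. Put $v=\log u^2$ in case (L), and $v=u^{p-1}$ in case (P). Then
\begin{equation}\label{sys}
v'=\gamma(v)\,q,\qquad q'=V-av-q^2,
\end{equation}
where $\gamma(v)=2$ in case (L) and $\gamma(v)=(p-1)v$ in case (P). We study complex solutions of \eqref{sys}; the variable $x$ is always real. Solutions depend holomorphically on their initial data.

Let $v_0$ be the value of $v$ corresponding to $u=\eps_0$. A real number is called \emph{small} if it is the value of $v$ corresponding to some $u\in(0,\eps_0)$. We write $\C^\pm=\{\pm\im\zeta>0\}$ and $\cD=\C\setminus[v_0,\infty)$.

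\begin{proposition}\label{prop:weyl}
There are functions $M_\pm:\R\times\cD\to\C$, holomorphic in the second variable and real on $(-\infty,v_0)$, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item For small $\zeta$, the right tail with $v(x_0)=\zeta$ has $q(x_0)=M_+(x_0,\zeta)$, and the left tail with $v(x_0)=\zeta$ has $q(x_0)=M_-(x_0,\zeta)$. In case {\rm(P)}, $M_\pm(x_0,0)=\mp1$.
\item $M_\pm$ is bounded on $\R\times\mathcal K$ for every compact $\mathcal K\subset\cD$, and $\im M_\pm>0$ on $\R\times\C^\pm$.
\item For $\zeta\in\C^\pm$, the solution of \eqref{sys} with data $(\zeta,M_\pm(x_0,\zeta))$ at $x_0$ exists for $\pm(x-x_0)\ge0$. There it satisfies $v\in\C^\pm$ and $q=M_\pm(x,v)$.
\item If a solution of \eqref{sys} has $v\in\C^\pm$ on a compact interval, and $q=M_\pm(x,v)$ at one point of the interval, then $q=M_\pm(x,v)$ on the whole interval.
\end{enumerate}
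\end{proposition}

We begin with power nonlinearities on a bounded interval.

\begin{lemma}\label{lem:finite}
Let $\sigma,w_0>0$. Let $U$ and $a>0$ be continuous on $[x_0,L]$, with $U-(1+\sigma)aw_0\ge\frac14$. Then the problem
\begin{equation}\label{finite}
w'=\sigma wq,\qquad q'=U-aw-q^2,\qquad w(x_0)=\zeta,\qquad q(L)=-1
\end{equation}
has a family of solutions which is holomorphic in $\zeta\in\C\setminus[w_0,\infty)$ and commutes with complex conjugation. For real $\zeta<w_0$ we have $w<w_0$ and $q<0$. For $\zeta\in\C^+$ we have $\im w>0$ on $[x_0,L]$ and $\im q>0$ on $[x_0,L)$.
\end{lemma}

\begin{proof}
Set $h=\exp\int_{x_0}^xq$, with $h^\sigma=\exp(\sigma\int_{x_0}^xq)$. Then $w=\zeta h^\sigma$, and \eqref{finite} becomes
\begin{equation}\label{hlin}
h''=(U-aw)h,\qquad h(x_0)=1,\qquad h'(L)=-h(L).
\end{equation}

\emph{Step 1. Real parameters.}
For real $\zeta<w_0$, the map $h\mapsto(U-a\zeta h^\sigma)h$ has derivative at least $\frac14$ on $[0,1]$. Hence \eqref{hlin} has a unique solution with values in $[0,1]$. It is positive, convex and decreasing, and the linearized problem is invertible. By the implicit function theorem, the solution extends holomorphically to a neighbourhood of $(-\infty,w_0)$.

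We have $\partial_\zeta w=h^{\sigma-1}\phi$, where $\phi=h+\sigma\zeta\,\partial_\zeta h$ satisfies $\phi(x_0)=1$ and
\begin{equation}\label{philin}
\phi''=\bigl(U-(1+\sigma)aw\bigr)\phi,\qquad\phi'(L)=-\phi(L).
\end{equation}
For real $\zeta$ the maximum principle gives $\phi>0$. Therefore $\im w>0$ on $[x_0,L]$ when $\zeta\in\C^+$ is close enough to $(-\infty,w_0)$.

\emph{Step 2. A local biholomorphism.}
Let $\Omega$ be the set of $b\in\C^+$ for which the solution with $(w,q)(L)=(b,-1)$ exists on $[x_0,L]$ and has $\im w>0$ there. This set is open, and it is nonempty by Step 1. Define $H:\Omega\to\C^+$ by $H(b)=w(x_0)$. For $b\in\Omega$ and $x<L$, \eqref{hlin} gives
\[
|h|^2\im q=\im(\bar hh')=\int_x^La\,|h|^2\im w>0.
\]
Thus $\im q>0$, and $\arg w\in(0,\pi)$ increases with $x$. The function $\phi=h\,\partial_bw/w$ solves \eqref{philin} and $\phi(L)\neq0$. The same computation gives $\im(\bar\phi\phi')(x_0)>0$. Hence $\phi(x_0)\ne0$, that is, $H'(b)\ne0$.

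\emph{Step 3. Properness.}
Let $b_n\in\Omega$ and $\zeta_n=H(b_n)\to\zeta\in\C^+$. By Step 2, there is $\theta>0$ such that all $w_n$ take values in the convex sector $\{\theta\le\arg w\le\pi\}\cup\{0\}$. Multiplying \eqref{hlin} by $\bar h_n-1$, we find
\[
\int_{x_0}^L\bigl(|h_n'|^2+(U-aw_n)|h_n|^2\bigr)+|h_n(L)|^2=\int_{x_0}^L(U-aw_n)h_n+h_n(L).
\]
Multiply by $e^{i(\pi-\theta)/2}$ and take real parts. On the left, each term contributes at least $\sin(\theta/2)$ times its modulus. Since $U>0$ and $|w_n|=|\zeta_n||h_n|^\sigma$, Young's inequality shows that $(h_n)$ is bounded in $H^1$. Along a subsequence, $h_n\to h$ in $C^1$, and $w_n$ converges weakly-$*$ in $L^\infty$ to a function $w$ with values in the same sector. The limit satisfies \eqref{hlin}.

By uniqueness for this linear equation, $h(L)\ne0$. If $h(x_1)=0$ for some $x_1<L$, then
\[
\int_{x_1}^L\bigl(|h'|^2+(U-aw)|h|^2\bigr)+|h(L)|^2=0,
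\]
and the same rotation gives a contradiction. Thus $h$ has no zeros, and $(w_n,q_n)$ converges uniformly to a solution of \eqref{finite}. The limit $b=w(L)$ is not real, since otherwise the whole solution, and hence $\zeta$, would be real. As $\theta\le\arg w\le\arg b<\pi$, we conclude that $b\in\Omega$.

By Steps 2 and 3, $H$ is a covering of the simply connected domain $\C^+$. The local inverse found in Step 1 therefore extends to all of $\C^+$. Reflection completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
The function $M_-$ is obtained from the function $M_+$ of the reflected equation by $(x,q)\mapsto(-x,-q)$. So it suffices to construct $M_+$.

Fix $x_0$ and let $L_n\to\infty$. In case (P), apply Lemma~\ref{lem:finite} on $[x_0,L_n]$ with $\sigma=p-1$, $U=1$ and $w_0=v_0$, and put $v_n=w$. In case (L), apply it with
\[
\sigma=\sigma_n\downarrow0,\qquad U=V+2/\sigma_n,\qquad w_0=v_0+2/\sigma_n,
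\]
and put $v_n=w-2/\sigma_n$. The hypothesis of the lemma follows from \eqref{mono}, since in case (L) we have $U-(1+\sigma_n)w_0=V-2-(1+\sigma_n)v_0$ and $v_0<0$. We obtain functions $v_n(x;\zeta)$ and $q_n(x;\zeta)$, holomorphic in $\zeta\in\cD$, with $v_n(x_0;\zeta)=\zeta$. They solve \eqref{sys}, with $\gamma(v)$ replaced by $2+\sigma_nv$ in case (L).

For small $\zeta$ and large $n$, they correspond to positive decreasing functions $u_n\le\eps_0$ which solve \eqref{ode}, with $f(u)$ replaced by $2u(u^{\sigma_n}-1)/\sigma_n$ in case (L). These functions are bounded in $C^2$. By the uniqueness in Lemma~\ref{lem:tails}(a), they converge in $C^1_{\rm loc}$ to the right tail with $v(x_0)=\zeta$.

For $x<L_n$, the function $v_n(x;\cdot)$ omits the half-line $[v_0,\infty)$, and $q_n(x;\cdot)$ omits $[0,\infty)$. Holomorphic functions which omit a fixed half-line and are bounded at one point form a locally bounded family. By Vitali's theorem, $(v_n,q_n)$ converges for all $\zeta\in\cD$. The bounds are locally uniform in $x$, so the limit $(v,q)(x;\zeta)$ solves \eqref{sys} on $[x_0,\infty)$. Define
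\[
M_+(x_0,\zeta)=q(x_0;\zeta).
\]
Then (a) holds; in case (P) the solution with $\zeta=0$ has $q_n\equiv-1$. The slopes of tails are bounded uniformly in $x_0$, so the same normality argument gives the bound in (b).

Distinct tails never meet, so $v(x;\cdot)$ is not constant. By Hurwitz's theorem it maps $\cD$ into $\cD$ and $\C^+$ into $\C^+$. The identity $q(x;\zeta)=M_+(x,v(x;\zeta))$ holds for small $\zeta$, and hence on $\cD$. This proves (c). For $\zeta\in\C^+$ we have $\im q\ge0$ on $[x_0,\infty)$. If $\im q(x_0)=0$, then $\im q'(x_0)=-a\im\zeta<0$, which is impossible. This completes (b).

In (d), the identity propagates to the right by (c). Let $\mathcal K\subset\C^+$ be the closed $2r$-neighbourhood of the range of $v$, with $r$ small, and let $|\gamma M_+|\le C$ on $\R\times\mathcal K$. Suppose that the identity holds at $x'$, and let $0<x'-x<r/C$. For $|\zeta-v(x')|\le r$, consider the solution in (c) which starts from $\zeta$ at $x$. The value of its first component at $x'$ is holomorphic in $\zeta$ and differs from $\zeta$ by less than $r$. By Rouch\'e's theorem, it equals $v(x')$ for some $\zeta$. This solution and the given one agree at $x'$, so they coincide. Thus the identity holds at $x$, and finitely many such steps prove (d).
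\end{proof}

\section{Rigidity}\label{sec:rigid}

This section is devoted to the following result.

\begin{theorem}\label{thm:rigid}
If some ground state of \eqref{ode} is not isolated in $\cS$, then \eqref{ode} is autonomous.
\end{theorem}

We first describe $\cS$ near a given $u_*\in\cS$. Choose $R$ such that $u_*<\eps_0/2$ for $|x|\ge R$. For $s$ near $0$, define a continuous function $u_s$ as follows. On $(-\infty,-R]$ it is the left tail with $u_s(-R)=u_*(-R)-s$. It is continued as a solution up to $R$. On $[R,\infty)$ it is the right tail with the value $u_s(R)$. Put
\[
\Sigma(s)=u_s'(R-)-u_s'(R+).
\]

By Proposition~\ref{prop:weyl}(a), $\Sigma$ is real analytic. The elements of $\cS$ near $u_*$ are exactly the functions $u_s$ with $\Sigma(s)=0$. By Lemma~\ref{lem:tails}(a), $|\partial_su_s|\le Ce^{-|x|/2}$. On each tail, $\partial_su_s$ solves the linearized equation, so by \eqref{mono} its modulus is convex and its derivative tends monotonically to zero. We may thus differentiate under the integral sign and integrate by parts to get
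\begin{equation}\label{derivI}
\frac d{ds}I(u_s)=\Sigma(s)\,\partial_su_s(R),\qquad J(u_s)=\Sigma(s)\,u_s(R).
\end{equation}

Let $\cS'$ be the set of nonisolated points of $\cS$. It is closed in $\cS$ and invariant under $T\Z$. We have $u_*\in\cS'$ if and only if $\Sigma\equiv0$. In that case, a neighbourhood of $u_*$ in $\cS$ is an arc contained in $\cS'$, on which $I$ is constant. The tangent $\varphi=\partial_su_s|_{s=0}$ to this arc satisfies
\begin{equation}\label{jacobi}
\varphi''=\partial_uF(x,u_*)\varphi\ \text{ on }\R,\qquad\varphi(-R)=-1,\qquad\varphi,\varphi'\to0\ \text{ at }\pm\infty.
\end{equation}

\begin{lemma}\label{lem:node}
Assume that $\cS'$ contains a ground state. Then for every $x_0\in\R$ there is a ground state $u_*\in\cS'$ for which $x_0$ is the only zero of $\varphi$. In particular, $\varphi'(x_0)>0$ and $\pm\varphi(x)>0$ for $\pm(x-x_0)>0$.
\end{lemma}

\begin{proof}
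By Lemma~\ref{lem:compact}, $u(x_0)$ attains its maximum over the ground states in $\cS'$, say at $u_*$. The arc through $u_*$ consists of such ground states, so $\varphi(x_0)=0$.

Suppose that $\varphi$ has two zeros $x_1<x_2$. Put $Q(\phi)=\int\phi'^2+\partial_uF(x,u_*)\phi^2$. Let $\chi$ be a smooth function supported near $x_2$ with $\chi(x_2)=1$, and let $\eta$ be a cutoff function equal to $1$ on a large interval. By \eqref{jacobi},
\[
Q\bigl(\eta\varphi\mathbf 1_{(x_2,\infty)}+t\chi\bigr)=\int_{x_2}^\infty\eta'^2\varphi^2-2t\varphi'(x_2)+t^2Q(\chi).
\]
This is negative for suitable $t$ and $\eta$. The same construction to the left of $x_1$ gives a second function with negative $Q$ and disjoint support. In their span there is $\phi\ne0$ with $J(u_*+t\phi)=O(t^2)$, because this is one linear condition on $\phi$. Since
\[
I(u_*+t\phi)=c+\tfrac12t^2Q(\phi)+o(t^2),
\]
we contradict \eqref{nehari}.
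\end{proof}

In the next two statements, $x_0$, $u_*$ and $\varphi$ are as in Lemma~\ref{lem:node}. We take $R>|x_0|$, and let $v_*$ be the value of $v$ corresponding to $u_*(x_0)$.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[label={\rm(\alph*)}]
\item Every positive solution $u$ of \eqref{ode} on $[x_0,\infty)$ satisfies
\[
\varphi'(x_0)\bigl(u_*(x_0)-u(x_0)\bigr)\ge\int_{x_0}^\infty a\bigl[f(u)-f(u_*)-f'(u_*)(u-u_*)\bigr]\varphi\ge0.
\]
\item The functions $M_\pm(x_0,\cdot)$ extend holomorphically across $(-\infty,v_*)$, and they are real on this interval.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D=u-u_*$ and $\omega=D'\varphi-D\varphi'$. The integrand in the statement equals $-\omega'$, and it is nonnegative because $f$ is convex. The left-hand side equals $\omega(x_0)$. So it is enough to show that $\omega\ge0$.

Otherwise $\omega\le-\delta<0$ for large $x$. There we have $\varphi'<0$ and $D\ge-u_*$, so $D'\varphi\le-\delta+u_*|\varphi'|\le-\delta/2$. Hence $D\to-\infty$, a contradiction.

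(b) We treat $M_+$; the argument for $M_-$ is the same after reflection. We use the following form of Sturm's theorem. Let $x_1\ge x_0$, and let $\phi\in C^1([x_1,\infty))$ satisfy
\[
\phi>0,\qquad\phi''>\partial_uF(x,u_*)\phi\qquad\text{on }(x_1,\infty),
\]
with $\phi,\phi'\to0$ at infinity. Then $\phi(x_1)>0$. Indeed, $\phi'\varphi-\phi\varphi'$ increases strictly to zero, so it is negative at $x_1$. If $\phi(x_1)=0$, however, its value there is $\phi'(x_1)\varphi(x_1)\ge0$.

For $0<b<u_*(R)$, continue the right tail $\tau_b$ with $\tau_b(R)=b$ to the left. Let $(x_1,\infty)$ be the largest subinterval of $(x_0,\infty)$ on which $0<\tau_b<u_*$. Since $F$ is strictly concave in $u$ and $F(x,0)=0$, the statement above applies to $\tau_b$ and to $u_*-\tau_b$. Therefore $0<\tau_b<u_*$ on $[x_0,\infty)$. It then applies to $\partial_b\tau_b$, starting from a last zero if there were one, and shows that $\partial_b\tau_b>0$ on $[x_0,\infty)$.

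Consequently $b\mapsto v(x_0)$ has positive derivative. It tends to $v_*$ as $b\uparrow u_*(R)$, and it takes small values, because tails starting at $x_0$ close to zero belong to this family. So its range contains $[v_0,v_*)$. Now move $b$ slightly into $\C^+$, keeping $q(R)=M_+(R,v(R))$. Then $\im v>0$ on $[x_0,R]$, and Proposition~\ref{prop:weyl}(d) gives $q(x_0)=M_+(x_0,v(x_0))$. Inverting $b\mapsto v(x_0)$ locally yields the required extension.
\end{proof}

\begin{proposition}\label{prop:parabola}
There are $q_*\in\R$ and $\kappa>0$ such that
\[
M_\pm(x_0,\zeta)=q_*\mp\kappa\sqrt{v_*-\zeta}\qquad\text{for real }\zeta<v_0.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compare}(a), applied to tails, $v_0\le v_*$. Define
\[
M(\zeta)=M_+(x_0,\zeta)\ \text{ for }\zeta\in\C^+,\qquad M(\zeta)=M_-(x_0,\zeta)\ \text{ for }\zeta\in\C^-.
\]
Then $\im M>0$ on $\C\setminus\R$. We show in Steps 1--4 that $M$ extends holomorphically across $(v_*,\infty)$.

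\emph{Step 1. Extension near $v_*$.}
On $[-R,R]$, the solutions $(v,q)(x;s)$ corresponding to $u_s$ extend to complex $s$ near $0$. Since $\Sigma\equiv0$, they satisfy $q=M_\pm(\pm R,v)$ at $x=\pm R$. Applying Lemma~\ref{lem:compare}(a) to $u=u_s$ with real $s$, and using $f''>0$, we obtain $u_*(x_0)-u_s(x_0)\ge\delta s^2$ for some $\delta>0$. Hence
\[
v(x_0;s)=v_*-t(s)^2,
\]
where $t$ is holomorphic, real for real $s$, and satisfies $t(0)=0$ and $t'(0)>0$.

As $s\to0$ in $\C^+$, the function $\im v(\cdot\,;s)/\im s$ converges in $C^1([-R,R])$ to $\partial_sv(\cdot\,;0)$. This limit is the product of $\varphi$ and a positive function. So, for $s\in\C^+$ near $0$, the function $\im v(\cdot\,;s)$ has a single zero, is negative to its left, and is positive to its right. If $\im v(x_0;s)>0$, we apply Proposition~\ref{prop:weyl}(d) on $[x_0,R]$. If $\im v(x_0;s)<0$, we apply it on $[-R,x_0]$. In both cases
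\begin{equation}\label{local}
M\bigl(v_*-t(s)^2\bigr)=q(x_0;s).
\end{equation}
The map $t\mapsto v_*-t^2$ is a biholomorphism from $\C^+$ onto $\C\setminus(-\infty,v_*]$. Thus \eqref{local} extends $M$ across an interval $(v_*,v_*+\delta')$.

Let $(v_*,v_1)$ be the largest interval across which $M$ extends, and suppose that $v_1<\infty$. Choose $\zeta_n\uparrow v_1$ strictly increasing, and put $q_n=M(\zeta_n)$. Then $\im q_n\ge0$.

Let $\cA_\pm$ be the set of data at $x_0$ whose maximal solution satisfies $q(x)=M_\pm(x,v(x))$ whenever $\pm(x-x_0)>0$ and $v(x)\in\cD$. By continuous dependence, these sets are closed. By Proposition~\ref{prop:weyl}(c), $\cA_\pm$ contains the graph of $M$ over $\C^\pm$. Therefore
\begin{equation}\label{both}
(\zeta_n,q_n)\in\cA_+\cap\cA_-.
\end{equation}

\emph{Step 2. The sequence $(q_n)$ is bounded.}
Otherwise, along a subsequence, $|q_n|\to\infty$ and $q_n/|q_n|\to\nu$. Consider the solution with data $(\zeta_n,q_n)$ at the point $x=x_0+r/|q_n|$. Rescaling \eqref{sys}, we see that $q/|q_n|\to\nu/(1+\nu r)$ and
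\[
v\to v_1+2\log(1+\nu r)\ \text{ in case (L)},\qquad v\to v_1(1+\nu r)^{p-1}\ \text{ in case (P)}.
\]
This holds for $r$ in the interval around $0$ on which $1+\nu r\ne0$.

We can choose $r\ne0$ in this interval so that the limit of $v$ belongs to $\cD$. If $\nu\notin\R$, any sufficiently small $r>0$ will do. If $\nu=\pm1$, we take $r$ close to $\mp1$. For this $r$, \eqref{both} and Proposition~\ref{prop:weyl}(b) show that $q$ stays bounded. This contradicts $q/|q_n|\to\nu/(1+\nu r)\ne0$.

We may therefore assume that $q_n\to\bar q$. Then $(v_1,\bar q)\in\cA_+\cap\cA_-$.

\emph{Step 3. The limit $\bar q$ is not real.}
If it were real, the data $(v_1,\bar q)$ would define a real solution $u$ of \eqref{ode} with $u(x_0)>u_*(x_0)$. Since $F$ is bounded above, $u$ exists as long as it is positive. By Lemma~\ref{lem:compare}(a), it reaches zero at some finite point to the right of $x_0$. Shortly before that point $v$ is small. Since $(v_1,\bar q)\in\cA_+$, we have $q=M_+(x,v)$ there. So $u$ coincides with a right tail and never vanishes, a contradiction.

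\emph{Step 4. Extension across $v_1$.}
Now $\im\bar q>0$ and $\gamma(v_1)>0$. Hence there is $\delta>0$ such that, for all data near $(v_1,\bar q)$, the function $\im v$ is strictly increasing on $[x_0-\delta,x_0+\delta]$ and $v(x_0\pm\delta)\in\C^\pm$.

Let $\Gamma_\pm$ be the set of such data whose solution satisfies $q=M_\pm(x,v)$ at $x=x_0\pm\delta$. The flow is a local biholomorphism, so $\Gamma_\pm$ are smooth complex curves. By \eqref{both}, both contain $(v_1,\bar q)$ and the distinct points $(\zeta_n,q_n)$ converging to it. Hence they coincide near $(v_1,\bar q)$; call the common curve $\Gamma$.

If $(\zeta,q)\in\Gamma$ and $\zeta\notin\R$, then Proposition~\ref{prop:weyl}(d) gives $q=M(\zeta)$. Thus the projection $(\zeta,q)\mapsto\zeta$ is nonconstant on $\Gamma$, and it takes each nonreal value at most once. Its local degree at $(v_1,\bar q)$ must then be one. So $\Gamma$ is locally the graph of a holomorphic function, which extends $M$ across $v_1$. This contradicts the choice of $v_1$, and therefore $v_1=\infty$.

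\emph{Step 5. Conclusion.}
The function $\Theta(t)=M(v_*-t^2)$ is holomorphic on $\C^+$, and $\im\Theta>0$ by the minimum principle. It extends continuously to $\R$ with real values. This follows from Lemma~\ref{lem:compare}(b) at $t\neq0$, and from \eqref{local} at $t=0$.

A positive harmonic function on $\C^+$ which vanishes continuously on $\R$ is a multiple of $\im t$. Hence $\Theta(t)=q_*+\kappa t$ with $q_*\in\R$ and $\kappa>0$. Finally, the second quadrant of the $t$-plane corresponds to $\zeta\in\C^+$, and the first quadrant to $\zeta\in\C^-$. Letting $t$ approach the real axis gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:node}, Proposition~\ref{prop:parabola} applies at every point of $\R$. So there are real functions $c_0,c_1,c_2$, with $c_2<0$, such that the graphs of $M_\pm(x,\cdot)$ over $(-\infty,v_0)$ lie on the parabola
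\begin{equation}\label{parab}
v=c_0(x)+c_1(x)q+c_2(x)q^2.
\end{equation}
Three distinct right tails have distinct values of $v$, and hence of $q$, at each point where they are defined. Solving the resulting Vandermonde system shows that $c_0,c_1,c_2$ are of class $C^1$. We now differentiate \eqref{parab} along right tails and use \eqref{sys}. At a given $x$ the values of $q$ on these tails fill an interval, so the result is a polynomial identity in $q$.

In case (L), the identity is
\[
2q=c_0'+c_1'q+c_2'q^2+(c_1+2c_2q)\bigl(V-c_0-c_1q-(1+c_2)q^2\bigr).
\]
The coefficient of $q^3$ gives $c_2=-1$, and then that of $q^2$ gives $c_1=0$. The remaining two coefficients give $c_0'=0$ and $V=c_0-1$. Thus $V$ is constant.

In case (P), we have $M_\pm(x,0)=\mp1$, so \eqref{parab} reads $v=c_0(1-q^2)$ with $c_0>0$. After division by $1-q^2$, the identity becomes
\[
(p-1)c_0q=c_0'-2c_0q(1-ac_0).
\]
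Hence $c_0'=0$ and $ac_0=(p+1)/2$. Thus $a$ is constant.
\end{proof}

\section{Ground states and multibump solutions}\label{sec:proofs}

Until the proofs of the main theorems, we assume that \eqref{ode} is not autonomous.

\begin{proposition}\label{prop:isolated}
Every element of $\cS$ is isolated. For $E<2c$, the set $\{u\in\cS:I(u)\le E\}$ is finite modulo $T\Z$.
\end{proposition}

\begin{proof}
For $u\in\cS$, let $l(u)$ and $r(u)$ be the first and the last point at which $u=\eps_0/2$. Since tails are strictly monotone, $l$ and $r$ are continuous on $\cS$. By Lemma~\ref{lem:tails}(a), $u$ is determined by $l(u)$.

Suppose that $\cS'\ne\emptyset$, and let $e=\inf_{\cS'}I$. Choose a value $E_0<e+c$ taken by $I$ on $\cS'$, and put
\[
\Lambda=\{l(u):u\in\cS',\ I(u)=E_0\}.
\]
For $\ell\in\Lambda$, let $u^\ell$ be the corresponding solution. On each arc of $\cS'$, the function $l$ is continuous and injective. Hence $\Lambda$ is open, and $\ell\mapsto u^\ell$ is continuous.

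Suppose that a component of $\Lambda$ has a finite endpoint $\bar\ell$, and let $\ell\to\bar\ell$ within this component. By Lemma~\ref{lem:compact}, $u^\ell$ converges locally to some $\bar u\in\cS$ with $l(\bar u)=\bar\ell$. If $r(u^\ell)$ were bounded along a sequence, the convergence along it would be uniform, by the decay of tails. Then $\bar u\in\cS'$ and $I(\bar u)=E_0$, contrary to $\bar\ell\notin\Lambda$. So $r(u^\ell)\to\infty$.

By continuity, for each $\xi\in\R$ there are $\ell_n\to\bar\ell$ with $r(u^{\ell_n})=\xi+nT$ for large $n$. A subsequence of $u^{\ell_n}(\cdot+nT)$ converges locally to some $w_\xi\in\cS$ with $r(w_\xi)=\xi$. By Lemma~\ref{lem:compact}(a),
\[
I(w_\xi)\le E_0-c<e.
\]
The functions $w_\xi$ form an uncountable subset of the separable space $C_0(\R)$, so one of them is not isolated. This contradicts the definition of $e$.

Hence $\Lambda=\R$. Since solutions are determined by $l$, this means that $\cS'=\cS$. In particular a ground state is not isolated, contrary to Theorem~\ref{thm:rigid}. Thus $\cS'=\emptyset$.

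Finally, by Lemma~\ref{lem:compact}, the solutions with $I\le E<2c$ and a maximum point in $[0,T]$ form a compact set. This set is discrete, so it is finite.
\end{proof}

\begin{lemma}\label{lem:cross}
If $u_*$ is a ground state, then its function $\Sigma$ changes sign at $0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rigid}, $\Sigma(s)=\alpha s^m+O(s^{m+1})$ with $\alpha\ne0$ and $m\ge1$. Suppose that $m$ is even. Then $\Sigma'(0)=0$, so $\varphi=\partial_su_s|_{s=0}$ is a nonzero solution of the linearized equation on all of $\R$.

If $\varphi(R)=0$, then $\varphi=0$ on $[R,\infty)$ by Lemma~\ref{lem:tails}(a), which is impossible. Hence $\varphi(R)\neq0$, and \eqref{derivI} gives
\[
I(u_s)-c=\frac{\alpha\varphi(R)}{m+1}s^{m+1}+O(s^{m+2}),\qquad J(u_s)^2=O(s^{2m}).
\]
Since $m+1$ is odd and smaller than $2m$, this contradicts \eqref{nehari}.
\end{proof}

\begin{proposition}\label{prop:glue}
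Let $u_*$ be a ground state and let $\eps>0$. There is $L$ such that, for every $L$-sparse $P\subset T\Z$, equation \eqref{ode} has a positive solution $u$ on $\R$ with
\[
\Bigl|u-\sum_{n\in P}u_*(\cdot-n)\Bigr|\le\eps.
\]
If $P$ is finite, then $u\in\cS$.
\end{proposition}

\begin{proof}
Let $\eps'=\min\{\eps_0/2,\eps/8\}$, and choose $R$ so that $u_*<\eps'$ for $|x|\ge R$. By Lemma~\ref{lem:cross}, there is $\delta>0$ such that $\Sigma(\delta)\Sigma(-\delta)<0$ and such that $u_s>0$ and $|u_s-u_*|<\eps'$ on $[-R,R]$ for $|s|\le\delta$.

By continuous dependence, there is $\eta>0$ with the following property. Let $|s|\le\delta$, and let a solution start at $-R$ with the value $u_s(-R)$ and with a slope within $\eta$ of $u_s'(-R)$. Then:
\begin{itemize}
\item it is positive and stays within $\eps'$ of $u_*$ on $[-R,R]$;
\item if $s=\pm\delta$, its slope at $R$ minus the slope of the right tail with the same value has the sign of $\Sigma(s)$ and modulus greater than $\eta$.
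\end{itemize}
Take $L>2R$ so large that the error in Lemma~\ref{lem:tails}(b) is at most $\eta$ on intervals of length at least $L-2R$.

Let first $P=\{n_1<\dots<n_k\}$. For $(s_1,\dots,s_k)\in[-\delta,\delta]^k$, we construct a continuous function $u$ from left to right. On $(-\infty,n_1-R]$ it is the left tail with value $u_*(-R)-s_1$ at $n_1-R$. Once it is defined up to $n_j-R$, we continue it as a solution of the initial value problem up to $n_j+R$. If $j<k$, we define it on $[n_j+R,n_{j+1}-R]$ by Lemma~\ref{lem:tails}(b), with boundary values
\[
u(n_j+R)\qquad\text{and}\qquad u_*(-R)-s_{j+1}.
\]
If $j=k$, we end with a right tail.

By induction and the choice of $L$, the slope at each point $n_j-R$ is within $\eta$ of $u_{s_j}'(-R)$. Thus the construction is well defined. The function $u$ solves \eqref{ode} except for the jumps
\[
\Sigma_j=u'\bigl((n_j+R)-\bigr)-u'\bigl((n_j+R)+\bigr).
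\]
These are continuous functions of $(s_1,\dots,s_k)$. On the face $s_j=\pm\delta$, the jump $\Sigma_j$ has the sign of $\Sigma(\pm\delta)$. By the Poincar\'e--Miranda theorem, all jumps vanish at some point of the cube, and then $u\in\cS$.

On $[n_j-R,n_j+R]$ we have $|u-u_*(\cdot-n_j)|<\eps'$, and outside these intervals $0<u\le2\eps'$. Moreover $u_*(x)\le\eps'e^{-(|x|-R)/2}$ for $|x|\ge R$. This gives the stated estimate if $L$ is large, independently of $k$.

If $P$ is infinite, we exhaust it by finite subsets and pass to a limit in $C^1_{\rm loc}$. The limit is a nonnegative solution which satisfies the estimate. It is nonzero on the intervals $[n-R,n+R]$, and hence it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Lemma~\ref{lem:factor}, the positive bound states of \eqref{pde} are the functions $Gw$ with $w\in\cS$, in case (L) with $T=1$. The energies are proportional. Convergence of $Gw_n$ in $X$ implies convergence of $w_n$ in $H^1(\R)$, and hence uniform convergence. So (i) follows from Proposition~\ref{prop:isolated}. Part (ii) follows by multiplying the solutions of Proposition~\ref{prop:glue} by $G$.
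\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The substitution \eqref{liouville} reduces \eqref{power} to case (P), and $a$ is constant exactly when $Kg^{(p+3)/2}$ is. If $a$ is constant, the positive solutions of the transformed equation are the translates of a single profile. This gives (a). Otherwise (b) follows from Propositions~\ref{prop:isolated} and~\ref{prop:glue}, since $g$ is positive and periodic.

If $V$ is constant, then so is $g$. Conversely, if $g$ is constant, then $\psi_\pm=\sqrt{2g}\,e^{\mp\xi}$ with $\xi$ affine, so $V$ is constant. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
By Lemma~\ref{lem:factor} we may assume that $d=0$. We use the standard tensorization argument; compare \cite{Ca}. For $\|w\|_2=1$, put
\[
\cF_V(w)=\int\bigl(|\nabla w|^2+Vw^2-w^2\log w^2\bigr).
\]
The positive multiple of $w$ on the Nehari set has energy $\frac12e^{\cF_V(w)}$. So normalized ground states are exactly the minimizers of $\cF_V$.

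Write $z=(z_1,z')$ and $V=V_1+\tilde V(z')$. A positive minimizer can be written as $w=\rho(z_1)\,\omega(z_1,z')$, where $\rho(z_1)=\|w(z_1,\cdot)\|_2$. Then
\[
\cF_V(w)=\cF_{V_1}(\rho)+\int\rho^2\,\cF_{\tilde V}\bigl(\omega(z_1,\cdot)\bigr)\,dz_1+\int\rho^2|\partial_{z_1}\omega|^2\,dz.
\]
Each term on the right is bounded below. Comparison with products of minimizers shows that $\partial_{z_1}\omega=0$ and that $\rho$ and $\omega$ are minimizers. It also shows that every such product is a minimizer. Induction gives the stated description of the ground states.

The $j$-th factor ranges over a finite set modulo $\Z$ if $V_j$ is not constant, by Theorem~\ref{thm:log} with $N=1$. If $V_j$ is constant, it can be translated arbitrarily.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent\textbf{Topological entropy.}
Suppose that \eqref{ode} is not autonomous. Apply Proposition~\ref{prop:glue} with $\eps<u_*(0)/4$, and take $L=mT$ with $m$ a large integer. The data $(u(0),u'(0))$ of the nonnegative solutions on $\R$ that are bounded by a fixed large constant form a compact set, which is invariant under the period map. The subsets of $\{0,L,\dots,(k-1)L\}$ give $2^k$ orbits in this set, and any two of them are separated by a fixed distance at one of the first $km$ iterates. Hence the period map has topological entropy at least $(\log2)/m$. Thus every nonconstant periodic coefficient in (L) or (P) produces chaotic dynamics.

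\medskip
\noindent\textbf{What remains open.}
We have proved that ground states are isolated and that the stable and unstable manifolds cross topologically along them. We have not proved that they are nondegenerate or unique, and we have no lower bound for the splitting. Our construction of the Weyl functions uses the monotonicity of the current $\im(\bar hh')$, which prevents complex solutions from vanishing. We know no substitute for it in higher dimensions. For this reason the results do not cover nonseparable potentials in two or more unconfined directions, nor power nonlinearities with transverse variables.

\begin{thebibliography}{99}

\bibitem{ACM} F. Alessio, P. Caldiroli and P. Montecchiari, \emph{Genericity of the multibump dynamics for almost periodic Duffing-like systems}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 885--901.

\bibitem{AB} A. Ambrosetti and M. Badiale, \emph{Homoclinics: Poincar\'e--Melnikov type results via a variational approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 233--252.

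\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{Partially defined semigroups relative to multiplicative free convolution}, Int. Math. Res. Not. (2005), 65--101.

\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics 100 (1976), 62--93.

\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{Bo} G. Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946), 1--96.

\bibitem{BW} K. Burns and H. Weiss, \emph{A geometric criterion for positive topological entropy}, Comm. Math. Phys. 172 (1995), 95--118.

\bibitem{Ca} E. A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. 101 (1991), 194--211.

\bibitem{Cl} \emph{Classification of positive solutions for the logarithmic Schr\"odinger equation in convex domains}, preprint, arXiv:2612.42130.

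\bibitem{CR1} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials}, J. Amer. Math. Soc. 4 (1991), 693--727.

\bibitem{CR2} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{LMZ} B. Li, J. Mederski and X. Zeng, \emph{Ground states and sharp logarithmic Sobolev inequalities for logarithmic Schr\"odinger equations with partial confinement}, preprint, arXiv:2610.13887.

\bibitem{MNT} P. Montecchiari, M. Nolasco and S. Terracini, \emph{A global condition for periodic Duffing-like equations}, Trans. Amer. Math. Soc. 351 (1999), 3713--3724.

\bibitem{Sal} L. Salasnich, \emph{Generalized nonpolynomial Schr\"odinger equations for matter waves under anisotropic transverse confinement}, J. Phys. A 42 (2009), 335205.

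\bibitem{Se1} E. S\'er\'e, \emph{Existence of infinitely many homoclinic orbits in Hamiltonian systems}, Math. Z. 209 (1992), 27--42.

\bibitem{Se2} E. S\'er\'e, \emph{Looking for the Bernoulli shift}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 561--590.

\bibitem{SS} M. Squassina and A. Szulkin, \emph{Multiple solutions to logarithmic Schr\"odinger equations with periodic potential}, Calc. Var. Partial Differential Equations 54 (2015), 585--597; erratum, ibid. 56 (2017).

\bibitem{SW} A. Szulkin and T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.

\bibitem{Us} S. Ushiki, \emph{Sur les liaisons-cols des syst\`emes dynamiques analytiques}, C. R. Acad. Sci. Paris S\'er. A--B 291 (1980), 447--449.

\bibitem{Zi} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. 16 (1982), 181--189.

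\end{thebibliography}

\end{document}
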